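\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Filtering an arbitrary superposition of vibrational number states of an ion with a single laser beam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one laser beam can pump the motion of a trapped ion into any prescribed superposition of the number states $|0\rangle,\dots,|q\rangle$. The beam carries at most $q+3$ fixed frequencies, while almost every such state requires at least $q+1$. We prove that every initial state converges to the target, for a photon recoil of any size. The proof treats the full resolved-sideband master equation, without truncation, adiabatic elimination or a Lamb-Dicke expansion. For an initially thermal ion we bound the infidelity from above and below by powers of time, with exponents that can be made arbitrarily large.
\end{abstract}
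\maketitle

A laser-driven ion can stop fluorescing in a pure, nonclassical state of motion \cite{mv1,mv2}. Moya-Cessa and Tombesi \cite{mt} observed that placing a squared Lamb-Dicke parameter (LDP) on a zero of a Laguerre polynomial truncates this dark state. With two lasers they obtained number states, qubits and a restricted family of finite superpositions. Such zeros had also been used to pump an atom into one trap level \cite{sl}. Carvalho {\it et al.} \cite{carvalho} reached every state $\sum_{n=0}^q c_n|n\rangle$ with all $c_n\neq0$, using $q+2$ lasers of which $q$ need mutually different LDPs, and hence different directions. General pure states were approximated with several lasers in \cite{kis}. More recently, the nonlinear sideband couplings have been used to stabilize cat-like manifolds \cite{rojkov,simoni}. Pulse sequences also give arbitrary superpositions \cite{wei}, but they must start from a known pure state.

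In the dark-state schemes, the approach to the target in the presence of recoil has been supported by simulations or experiments. It does not follow from the existence of a dark state, because recoil may carry the ion towards large excitations, where the couplings decay and have near-zeros. A convergence criterion for an oscillator coupled to a damped mode without recoil is given in \cite{rrs}. It takes the absence of such an escape as a hypothesis, to be checked in each model.

Here we obtain every finite superposition, including those with vanishing coefficients, from a single beam direction. We prove that it attracts all initial states, and we bound the rate on both sides. We borrow the truncation condition from \cite{mt}, and the use of two adjacent lower sidebands for confinement from the pulsed ground-state cooling scheme of Morigi {\it et al.} \cite{morigi}.

We take an ion with electronic levels $|g\rangle,|e\rangle$ in a harmonic trap whose frequency is much larger than all Rabi frequencies, detunings and decay rates, and set $\hbar=1$. A laser tone with LDP $\eta>0$ on the $k$th lower sideband acts on the motion through
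\begin{equation}
F_k(\eta)=\sum_{n\ge0}f_k(n)|n\rangle\langle n+k|,\qquad
f_k(n)=e^{-\eta^2/2}\eta^k\sqrt{\frac{n!}{(n+k)!}}\,L_n^{(k)}(\eta^2).
\end{equation}
We fix integers $M>q\ge1$ and use the interaction Hamiltonian
\begin{equation}
H(t)=K(t)|e\rangle\langle g|+{\rm H.c.},\qquad K(t)=\sum_{j=-1}^{1}e^{-ij\delta t}K_j,
\label{ham}
\end{equation}
with
\begin{equation}
K_0=\sum_l\Omega_lF_{k_l}(\eta_l),\qquad K_1=\Omega_cF_M(\eta),\qquad K_{-1}=\Omega_cF_{M+1}(\eta).
\label{tones}
\end{equation}
The finitely many resonant tones in $K_0$ have $0\le k_l\le q$ and select the state. The two confining tones have amplitude $\Omega_c\ne0$ and are detuned from their sidebands by $\pm\delta$, with $\delta>0$. All amplitudes are constant in time. For a single beam, all $\eta_l$ equal $\eta$.

With decay rate $\Gamma>0$, the master equation is
\begin{equation}
\dot\rho={\cal L}_t\rho=-i[H(t),\rho]+\Gamma\,|g\rangle\langle g|\otimes\Phi(\rho_{ee})-\frac\Gamma2\{|e\rangle\langle e|,\rho\},
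\label{me}
\end{equation}
where
\begin{equation}
\Phi(\rho_{ee})=\mathbb E\,[D\rho_{ee}D^\dagger],\qquad D=e^{\beta a^\dagger-\beta^*a},\qquad \beta=is\eta_Ee^{i\theta}.
\end{equation}
Here $\eta_E>0$ is the LDP of the emitted photon, and $s\in[-1,1]$ has an even probability density $W(s)/2$. We cover two forms of the recoil term, labeled by $\zeta$. The form used in \cite{mt,carvalho} has $\theta=0$ ($\zeta=1$). Averaging that term over the trap oscillation, as is done for the Hamiltonian, makes $\theta$ uniform ($\zeta=0$). One emission adds on average $\xi=\mathbb E|\beta|^2=\eta_E^2\,\mathbb E s^2$ quanta.

A state $|g,\psi\rangle$ is dark when $K(t)|\psi\rangle=0$ for all $t$, that is, when all three $K_j$ annihilate $|\psi\rangle$. The confining tones couple $|m\rangle$, for $m>M$, with strengths proportional to $L^{(M)}_{m-M}(\eta^2)$ and $L^{(M+1)}_{m-M-1}(\eta^2)$. The second polynomial is minus the derivative of the first, whose zeros are simple, so the two never vanish together. Also $f_M(0)\neq0$. The common kernel of $K_{\pm1}$ is therefore
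\begin{equation}
{\cal H}_M={\rm span}\{|0\rangle,\dots,|M-1\rangle\}.
\end{equation}
On ${\cal H}_M$ the matrix $K_0$ is upper triangular. The dark state is thus unique whenever the diagonal of this matrix has exactly one zero.

Now let the target be any state
\begin{equation}
|\psi\rangle=\sum_{n=0}^qc_n|n\rangle,\qquad c_q\ne0 .
\label{target}
\end{equation}
We use one beam, with
\begin{equation}
L_q(\eta^2)=0,\qquad K_0=\sum_{k=0}^q\Omega_kF_k(\eta),\qquad\Omega_0\ne0 .
\label{single}
\end{equation}
Any zero of $L_q$ may be chosen. The components $n\ge q$ of $K_0|\psi\rangle$ then vanish. The component $n=q-k$ vanishes if
\begin{equation}
\Omega_k=-\frac{1}{c_q\,f_k(q-k)}\sum_{l=0}^{k-1}\Omega_l\,f_l(q-k)\,c_{q-k+l},\qquad k=1,\dots,q,
\label{rec}
\end{equation}
which determines the amplitudes one after another.

The denominators in (\ref{rec}) are never zero. By a theorem of Schur \cite{schur}, $L_n$ is irreducible over the rationals for every $n\ge1$. Hence $\eta^2$ is not a zero of any nonzero rational polynomial of degree below $q$, and in particular not of $L^{(k)}_{q-k}$. The same theorem gives $L_n(\eta^2)\neq0$ for all $n\ne q$, so the diagonal of $K_0$ has a single zero. Consequently, {\it the drive (\ref{single}), (\ref{rec}) makes the arbitrary target (\ref{target}) the only dark state, for every $M>q$.}

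We next show that the ion reaches this state. Let
\begin{equation}
Q=1-|g,\psi\rangle\langle g,\psi|,\qquad u(t)={\rm Tr}\,Q\rho(t),\qquad N=a^\dagger a+1 .
\end{equation}
Thus $u$ is the infidelity, and the trace-norm distance to the target is at most $2\sqrt u$. We also define
\begin{equation}
r=\Big(1+\frac{4\delta^2}{\Gamma^2}\Big)\frac{\big(\sum_l|\Omega_l|\sqrt{\eta/\eta_l}\,\big)^2}{|\Omega_c|^2},\qquad h(p)=\xi\,[\,p+\zeta(p-1)\,].
\end{equation}
The following two statements hold for any drive (\ref{tones}) whose dark state is unique.

{\it (A) Suppose that, for some $p\ge3/2$,}
\begin{equation}
M>rq+(1+r)h(p).
\label{cond}
\end{equation}
{\it Then $u(t)\to0$ for every initial state. Moreover, with $C$ independent of the initial state,}
\begin{equation}
u(t)\le C\,t^{-2p/3}\,{\rm Tr}\,N^p\rho(0).
\label{upper}
\end{equation}

{\it (B) Suppose also that $\zeta=0$ and $r<1$, and that the ion starts in $|g\rangle$ with thermal motion at nonzero temperature. Then for every $\epsilon>0$ there are $c,C>0$ such that, for $t\ge1$,}
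\begin{equation}
c\,t^{-\gamma_+-\epsilon}\le u(t)\le C\,t^{-\gamma_-+\epsilon},\qquad
\gamma_-=\frac{2(M-rq)}{3(1+r)\xi},\quad \gamma_+=\frac{2(M+1+rq)}{3(1-r)\xi}.
\label{both}
\end{equation}

Neither $r$ nor the recursion (\ref{rec}) depends on $M$. Condition (\ref{cond}) can therefore be met for any target, any recoil and any $p$, by taking $M$ large enough. For small $r$ and large $M$, both exponents are $2M/3\xi$ to leading order.

The proof is an operator version of the power-law Lyapunov method for random walks \cite{lamperti}. Below, $b,c,C$ denote positive constants, independent of time, that may change from line to line. We write $X=O(N^\alpha)$ if $N^{\sigma-\alpha}XN^{-\sigma}$ is bounded for every real $\sigma$, uniformly in $t$ and $\beta$. Orders add under products and are preserved by adjoints. A Hermitian $X=O(N^\alpha)$ satisfies $\pm X\le CN^\alpha$, and a banded matrix with entries $O(n^\alpha)$ is $O(N^\alpha)$.

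We have $D=O(N^0)$. Indeed, for integer $m\geq0$, $D^\dagger N^mD$ is a polynomial of degree $2m$ in $a,a^\dagger$, so $N^mDN^{-m}$ is bounded. Adjoints and interpolation give the other exponents. The dual map $\Phi^*(X)=\mathbb E[D^\dagger XD]$ therefore preserves orders. It also follows that ${\cal L}_t$ is bounded, and continuous in $t$, for the norm $\|N^{p/2}\rho N^{p/2}\|_1$. Finite moments thus remain finite and may be differentiated.

We need two estimates at large excitation. The first comes from Fej\'er's formula \cite{szego}, which for fixed $k$ and $\eta$ gives
\begin{equation}
f_k(n)=(\pi\eta)^{-1/2}n^{-1/4}\cos\Big(2\eta\sqrt n-\frac{k\pi}2-\frac\pi4\Big)+O(n^{-3/4}).
\end{equation}
Hence $F_k=O(N^{-1/4})$. Since adjacent sidebands are in quadrature, the diagonal operators $B_k=F_k^\dagger N^{p-1}F_k\ge0$ obey
\begin{equation}
B_k+B_{k+1}=\frac{N^{p-3/2}}{\pi\eta}+O(N^{p-2}).
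\label{quad}
\end{equation}

The second estimate concerns the recoil. We expand $D^\dagger N^pD$ in nested commutators with $\beta a^\dagger-\beta^*a$, keeping the integral remainder at fourth order. On each diagonal, the entries of these commutators have expansions in powers of $n$ descending in unit steps. The leading terms cancel in each further commutator, so the $j$th one is $O(N^{p-j/2})$. Odd terms average to zero. For the second-order term we use
\begin{align}
[a,[a,N^p]]&=p(p-1)N^{p-2}a^2+O(N^{p-2}),\nonumber\\
[a^\dagger,[a,N^p]]&=[a,[a^\dagger,N^p]]=-p^2N^{p-1}+O(N^{p-2}),
\end{align}
and $\mathbb E\beta^2=-\zeta\xi$. This gives
\begin{align}
\Phi^*(N^p)-N^p&=p^2\xi N^{p-1}-\tfrac12p(p-1)\zeta\xi\,(N^{p-2}a^2+{\rm H.c.})+O(N^{p-2})\nonumber\\
&\le p\,h(p)N^{p-1}+CN^{p-2}.
\label{recoil}
\end{align}
For $\zeta=0$ the left side equals $p\,h(p)N^{p-1}+O(N^{p-2})$.

We now construct an observable $V(t)$, close to $N^p$, whose drift ${\cal D}V=\partial_tV+{\cal L}_t^*V$ can be controlled. For a Hermitian $V$ with electronic blocks $V_{gg}$, $V_{ee}$ and $V_{eg}=Y$, Eq.~(\ref{me}) gives
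\begin{align}
({\cal D}V)_{gg}&=\partial_tV_{gg}+i(K^\dagger Y-Y^\dagger K),\nonumber\\
({\cal D}V)_{eg}&=\partial_tY-\tfrac\Gamma2Y+i(KV_{gg}-V_{ee}K),\label{blocks}\\
({\cal D}V)_{ee}&=\partial_tV_{ee}+i(KY^\dagger-YK^\dagger)+\Gamma[\Phi^*(V_{gg})-V_{ee}].\nonumber
\end{align}
With a parameter $\kappa>0$, we choose
\begin{equation}
V_{ee}=N^p+p\kappa N^{p-1},\qquad Z_j=K_jN^p-V_{ee}K_j,\qquad Y=i\sum_j\frac{e^{-ij\delta t}Z_j}{\Gamma/2+ij\delta}.
\end{equation}
Because $F_kN^p=(N+k)^pF_k$, the operator $Z_j$ is obtained from $K_j$ by the replacement
\begin{equation}
F_k\ \to\ p(k-\kappa)N^{p-1}F_k+O(N^{p-9/4}).
\label{repl}
\end{equation}
In particular $Y=O(N^{p-5/4})$. The operator $i(K^\dagger Y-Y^\dagger K)=O(N^{p-3/2})$ has period $T=2\pi/\delta$ and time average
\begin{equation}
G=-\sum_j\frac{K_j^\dagger Z_j}{\Gamma/2+ij\delta}+{\rm H.c.}
\end{equation}
We cancel its oscillating part by setting
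\begin{equation}
V_{gg}=N^p+U(t),\qquad U(t)=\int_0^t\big[G-i(K^\dagger Y-Y^\dagger K)\big]dt'.
\end{equation}
Then $U=O(N^{p-3/2})$ is periodic, and $V=N^p+O(N^{p-1})$ is periodic and banded. Equations (\ref{blocks}) reduce to
\begin{align}
({\cal D}V)_{gg}&=G,\qquad ({\cal D}V)_{eg}=iKU=O(N^{p-7/4}),\nonumber\\
({\cal D}V)_{ee}&=\Gamma[\Phi^*(N^p)-N^p-p\kappa N^{p-1}]+O(N^{p-3/2}).
\label{drift}
\end{align}

To estimate $G$, put $\Lambda=\Gamma|\Omega_c|^2/[\pi\eta(\Gamma^2/4+\delta^2)]$. By (\ref{repl}), the confining tones contribute
\begin{equation}
-p\pi\eta\Lambda\,[(M-\kappa)B_M+(M+1-\kappa)B_{M+1}]+O(N^{p-5/2}).
\end{equation}
For the resonant tones we use $|k_l-\kappa|\le q+\kappa$ and the Cauchy-Schwarz inequality. Up to $O(N^{p-5/2})$, their contribution to $\langle\phi|G|\phi\rangle$ is at most, in modulus,
\begin{equation}
\frac{4p}{\Gamma}(q+\kappa)\Big(\sum_l|\Omega_l|\,\langle\phi|B_{k_l}(\eta_l)|\phi\rangle^{1/2}\Big)^2
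\le p\Lambda r(q+\kappa)\langle\phi|N^{p-3/2}+CN^{p-2}|\phi\rangle ,
\end{equation}
where (\ref{quad}) bounds each $B_{k_l}$. Applying (\ref{quad}) to the confining tones as well, we find
\begin{align}
G&\le-p\Lambda\,[M-rq-(1+r)\kappa]\,N^{p-3/2}+CN^{p-2},\nonumber\\
G&\ge p\Lambda\,[(1-r)\kappa-M-1-rq]\,N^{p-3/2}-CN^{p-2}.
\label{G}
\end{align}

The off-diagonal block in (\ref{drift}) contributes at most $C\langle N^{p-2}\rangle_g+C\langle N^{p-3/2}\rangle_e$ in modulus. It is thus no larger than the errors already present in the diagonal blocks. Let $\Pi$ project on sufficiently many low number states. From (\ref{recoil}), (\ref{drift}) and (\ref{G}) we obtain, for $p\ge3/2$,
\begin{align}
{\cal D}V&\le-cN^{p-3/2}+b\Pi &&\text{if } h(p)<\kappa<\frac{M-rq}{1+r},\label{La}\\
{\cal D}V&\le CN^{p-3/2} &&\text{if } h(p)<\kappa,\label{Lb}\\
{\cal D}V&\ge-b &&\text{if } \zeta=0,\ r<1,\ \frac{M+1+rq}{1-r}<\kappa<\xi p.\label{Lc}
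\end{align}
A value of $\kappa$ as in (\ref{La}) exists precisely when (\ref{cond}) holds.

These bounds survive projection with $Q$. Since $H(t)$ and $|e\rangle\langle e|$ annihilate the target,
\begin{equation}
{\cal D}(QVQ)=Q\,\big\{{\cal D}V+\Gamma|e\rangle\langle e|\otimes\Phi^*[(QVQ-V)_{gg}]\big\}\,Q .
\label{proj}
\end{equation}
The matrix $QVQ-V$ has only finitely many nonzero entries, because $V$ is banded and $\psi$ is a finite superposition. The last term is therefore $O(N^\alpha)$ for every $\alpha$. So (\ref{La}) and (\ref{Lc}) hold for $QVQ$, with new constants and with their right sides placed between two factors $Q$.

It remains to control the low levels, and here the recoil helps. Equation (\ref{me}) gives
\begin{equation}
\dot u=-\Gamma\,{\rm Tr}\big[\rho_{ee}\,\Phi^*(|\psi\rangle\langle\psi|)\big]\le0 .
\label{udot}
\end{equation}
The positive operator $\Phi^*(|\psi\rangle\langle\psi|)$ has trivial kernel. To see this, suppose it annihilates $\chi$. Then for some $\theta$ the amplitude $\langle\psi|D|\chi\rangle$ vanishes on a set of $s$ of positive measure. In the representation of the quadrature $x=ae^{-i\theta}+a^\dagger e^{i\theta}$, this amplitude is $\int\psi^*(x)\chi(x)e^{is\eta_Ex}dx$, and $\psi(x)$ is a polynomial times a Gaussian. The amplitude is entire in $s$, so it vanishes identically. Hence $\psi^*\chi=0$ almost everywhere, and $\chi=0$.

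Define $A(t)$ by requiring ${\rm Tr}\,A(t)\rho(t)=u(t)-u(t+T)$ for every state $\rho(t)$ prescribed at time $t$. This operator is periodic and norm continuous, and $0\le A(t)\le Q$. Suppose that $\langle\phi|A(t)|\phi\rangle=0$, and start the ion in $\phi$ at time $t$. By (\ref{udot}), $\rho_{ee}=0$ during a whole period, and then $\rho_{eg}=0$ by positivity. The $gg$ block of (\ref{me}) shows that $\rho_{gg}$ is constant, and the $eg$ block shows that $K(t')\rho_{gg}=0$ throughout the period. So $\phi$ is dark. By uniqueness of the dark state, $A(t)$ has trivial kernel in the range of $Q$.

It follows that for each $\epsilon>0$ there is a $\lambda$ such that
\begin{equation}
Q\Pi Q\le\epsilon Q+\lambda A(t)\qquad\text{for all }t.
\label{compact}
\end{equation}
Otherwise there would be times $t_i\in[0,T]$ and unit vectors $\phi_i=Q\phi_i$ with $\|\Pi\phi_i\|^2\ge\epsilon$ and $\langle\phi_i|A(t_i)|\phi_i\rangle\to0$. Along a subsequence, $t_i\to t$ and $\phi_i\to\phi$ weakly. Since $\Pi$ has finite rank, $\phi\ne0$. Weak lower semicontinuity gives $\langle\phi|A(t)|\phi\rangle=0$, a contradiction.

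We can now prove (A). Let $m_\alpha(t)={\rm Tr}\,N^\alpha Q\rho(t)Q$, so that $m_0=u$. With $V$ as in (\ref{La}) and large constants $C_0,C_1$, put
\begin{equation}
w_p(t)={\rm Tr}\,QV(t)Q\rho(t)+C_0u(t)+C_1\int_t^{t+T}u(t')\,dt' .
\end{equation}
The last term has derivative $-C_1{\rm Tr}\,A(t)\rho(t)$. We take $\epsilon=c/2b$ in (\ref{compact}) and use $N^{p-3/2}\ge1$. Together with (\ref{La}), (\ref{proj}) and (\ref{udot}), this yields
\begin{equation}
c\,m_p\le w_p\le C\,m_p,\qquad \dot w_p\le-c\,m_{p-3/2}.
\label{w}
\end{equation}
Because $h$ is increasing, (\ref{w}) also holds with $3/2$ in place of $p$.

Let $E={\rm Tr}\,N^p\rho(0)$ be finite. Then (\ref{w}) gives $m_p(t)\le CE$. For $p>3/2$ set $\alpha=3/(2p)$. H\"older's inequality $m_{3/2}\le u^{1-\alpha}m_p^\alpha$ shows that $y=w_{3/2}/E$ obeys $\dot y\le-c\,y^{1/(1-\alpha)}$. Hence $w_{3/2}(t)\le CE\,t^{1-2p/3}$, which also holds for $p=3/2$. Since $u$ is nonincreasing,
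\begin{equation}
t\,u(2t)\le\int_t^\infty u(t')\,dt'\le C\,w_{3/2}(t)\le CE\,t^{1-2p/3}.
\label{int}
\end{equation}
This is (\ref{upper}). States with finite moments are dense in trace norm, and the evolution contracts that norm. Therefore $u(t)\to0$ for every initial state.

The upper bound in (B) is a special case of (A). For the lower bound, take any $p>3\gamma_+/2$, so that $p>3/2$, and take $V$ as in (\ref{Lc}). Start the ion in $|g,n\rangle$ with $n>q$. By (\ref{Lc}), (\ref{proj}), and (\ref{w}) for the exponent $3/2$,
\begin{equation}
{\rm Tr}\,QV(t)Q\rho(t)\ge(n+1)^p-b\int_0^\infty u\,dt'\ge(n+1)^p-C(n+1)^{3/2}.
\end{equation}
We fix $n$ so large that the right side is positive. Then $m_p(t)\ge c$ at all times.

For $p'>p$, let $V'$ be the observable of (\ref{Lb}) with exponent $p'$. For large $C_0$, the quantity $z={\rm Tr}(V'+C_0)\rho$ is comparable to ${\rm Tr}\,N^{p'}\rho$. By Jensen's inequality it satisfies $\dot z\le Cz^{1-3/(2p')}$. Thus $m_{p'}\le Ct^{2p'/3}$ for $t\ge1$. H\"older's inequality $m_p\le u^{1-p/p'}m_{p'}^{p/p'}$ now gives
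\begin{equation}
u(t)\ge c\,t^{-(2p/3)\,p'/(p'-p)}.
\end{equation}
Taking $p$ close to $3\gamma_+/2$ and $p'$ large gives the exponent $\gamma_++\epsilon$. A thermal state dominates a positive multiple of $|g,n\rangle\langle g,n|$, so it inherits this bound. This proves (B).

Several remarks are in order. First, the number of tones is within two of the minimum for a single beam. Consider $m$ tones on any sidebands and with any detunings. There are countably many ways to choose the sidebands and to group the tones by detuning. For each choice, the dark-state condition on ${\rm span}\{|0\rangle,\dots,|q\rangle\}$ is a finite linear system. Where its solution is unique up to a factor, Cramer's rule gives the state locally as a smooth function of $\eta$ and $m-1$ complex amplitude ratios. These are $2m-1$ real parameters, while the targets form a manifold of real dimension $2q$. For $m\le q$, the targets that are unique dark states therefore have measure zero.

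Second, (A) and (B) also apply to the finite superpositions and number states of \cite{mt}, once the two confining tones are added. There $K_0=\Omega_0F_0(\eta_0)+\Omega_1F_1(\eta_1)$ with $L_q(\eta_0^2)=0$, and Schur's theorem again leaves one zero on the diagonal.

Third, one extra beam removes the need to tune $\eta$. As in \cite{carvalho}, a second carrier, with LDP $\eta'$, can cancel the first on $|q\rangle$. The diagonal of $K_0$ is then proportional to
\begin{equation}
L_q(\eta'^2)L_n(\eta^2)-L_q(\eta^2)L_n(\eta'^2).
\end{equation}
For $n\ne q$ this is a nonzero polynomial in $\eta$ and $\eta'$. Outside finitely many algebraic curves in the $(\eta,\eta')$ plane, it is nonzero for all $n<M$ with $n\neq q$, and so are the denominators in (\ref{rec}). The recursion then applies, with $\Omega_0f_0$ replaced by the new diagonal. Two directions thus suffice for every target, even with arbitrarily small LDPs.

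As an example, take $q=2$ and $\eta^2=2-\sqrt2$. Equation (\ref{rec}) becomes
\begin{equation}
\Omega_1=-\frac{(\sqrt2-1)\,c_1}{\eta\,c_2}\,\Omega_0,\qquad
\Omega_2=-(1+\sqrt2)\,\frac{\Omega_0c_0+\eta\Omega_1c_1}{c_2},
\end{equation}
which covers every qutrit with $c_2\ne0$. The state $(|0\rangle+|2\rangle)/\sqrt2$, which the construction of \cite{carvalho} excludes, needs $\Omega_1=0$ and $\Omega_2=-(1+\sqrt2)\Omega_0$. For $\eta_E=\eta$ and $W(s)=\frac34(1+s^2)$ we have $\xi=2\eta^2/5<0.24$. With $M=3$ and $r\le1/2$, condition (\ref{cond}) holds at $p=3$ for both forms of the recoil. Four tones in one beam then give $u(t)=O(t^{-2})$ from any thermal state.

Finally, the exponents above are explicit, but the constant in (\ref{upper}) is not, since (\ref{compact}) rests on compactness. High sidebands couple weakly to low levels, so this constant may grow rapidly with $q$ and $M$. The results concern Eq.~(\ref{me}), which omits off-resonant sidebands, anharmonicity and trap heating.

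In conclusion, the Laguerre zero that truncates a dark state is enough to make any finite superposition dark with a single beam, using a nearly minimal number of frequencies. Two detuned lower sidebands make that state unique and globally attracting for any recoil. With the recoil averaged over the trap oscillation, a thermal ion approaches it as a power of time, with an exponent set by the ratio of the quanta removed per absorption to those added per emission.

\end{document}
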